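\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{qst}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sa}[1]{\mathscr{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\operatorname{st}}
\newcommand{\nip}{\mathrm{NIP}}
\begin{document}
\title[O-minimality at generic points]{Tame expansions of the real line are o-minimal at generic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
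Let $\Sa R$ be an expansion of the real field which does not define $\Z$. Restrict finitely many continuous definable functions to balls of radius $\eps$ around generic points. We show that the theories of the resulting expansions of the real field converge as $\eps\to0$, and that the limit is o-minimal and polynomially bounded. We deduce this from a quasianalyticity theorem for generic germs, which rests on an approximation theorem for formal solutions of functional equations. As an application, in an $\nip$ expansion of $(\R,<,+)$ by closed sets the germs of arbitrary definable sets at typical points are jointly o-minimal.
\end{abstract}

\maketitle

An expansion of the real field which defines $\Z$ defines every continuous function. Miller's program \cite{Miller-tame} is guided by the hope that all other expansions by closed sets resemble o-minimal ones. Walsberg \cite{Walsberg} showed that in an $\nip$ expansion of $(\R,<,+)$ by closed sets every nonempty definable subset of $\R$ has interior or an isolated point. And\'ujar Guerrero \cite{AG} showed that $\mathrm{NTP}_2$ expansions by closed sets define only constructible sets. Hieronymi and Walsberg \cite{HW-Miller} have now proven Miller's conjecture: if an expansion of the real field by closed sets does not define $\Z$, then every definable set has interior or is nowhere dense.

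These theorems recover much of the topology of o-minimal structures, but not their finiteness properties. Globally nothing of the kind is true. There is a Cantor set $C$ such that $(\R,<,+,\times,C)$ does not define $\Z$ and yet interprets second order arithmetic \cite{FKMS}. In this paper we show that o-minimality itself holds at generic points.

Let $f_1,\ldots,f_m$ be continuous functions $f_i:O_i\to\R$ on open sets $O_i\subseteq\R^{n_i}$, repetitions allowed. Given $a_i\in O_i$ put $g_i(x):=f_i(a_i+x)$ and $g:=(g_1,\ldots,g_m)$. For small $\eps>0$ let $\R_\eps(g)$ be the expansion of the real ordered field by the graphs of the restrictions of the $g_i$ to $[-\eps,\eps]^{n_i}$, a constant for $\eps$, and a constant for each real number. The language $L$ of this structure does not depend on $\eps$. The \textbf{germ theory} $T(g)$ is the set of $L$-sentences which hold in $\R_\eps(g)$ for all sufficiently small $\eps$.

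\begin{thmA}
Suppose $f_1,\ldots,f_m$ are definable in an expansion of the real field which does not define $\Z$. Then there are dense $G_\delta$ sets $\Gamma_i\subseteq O_i$ of full measure such that the following hold for every choice of $a_i\in\Gamma_i$.
\begin{enumerate}
\item $T(g)$ is complete and depends only on the Taylor series of the $g_i$ at $0$.
\item $T(g)$ is o-minimal.
\item $T(g)$ is polynomially bounded. Indeed, every unary function definable in a model is eventually zero or asymptotic to $ct^q$ for some $c\neq0$ and $q\in\Q$.
\end{enumerate}
\end{thmA}

Concretely, (2) says that for every formula $\varphi(x,y)$ there are $N$ and $\eps_0$ such that, whenever $\eps<\eps_0$, each subset of $\R$ defined in $\R_\eps(g)$ by an instance of $\varphi$ is a union of at most $N$ points and intervals. So every formula has finite VC dimension on small enough balls, however wild the theory of the original structure may be. The radius $\eps_0$ may depend on $\varphi$.

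The points $a_i$ are not assumed to be independent of each other. Moreover a formula can evaluate the $g_i$ at arbitrarily related points, and at non-generic ones. For this reason Theorem A does not follow from results which remove one nowhere dense set for each formula. We obtain it from Theorem B.

A germ is \textbf{smooth} if for each $r$ it is $C^r$ on some neighbourhood, which may depend on $r$. It is \textbf{flat} if its Taylor series vanishes. The $g_i$ are smooth when $a_i\in\Gamma_i$. Let $\A(g)$ be the smallest class of smooth germs at the origins of the $\R^n$ which contains the polynomials and the $g_i$ and is closed under sums, products, partial derivatives, and the following operations.
\begin{itemize}
\item Composition $F(G_1,\ldots,G_n)$, where each $G_j(0)=0$.
\item Solving $F(x,y)=0$ for $y$, where $F(0)=0$ and $\partial_yF(0)\neq0$.
\item Division $F/x_1$, where $F$ vanishes on $x_1=0$.
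\end{itemize}

\begin{thmB}
In the situation of Theorem A the class $\A(g)$ is quasianalytic, that is, every flat germ in $\A(g)$ is zero.
\end{thmB}

Miller \cite{Miller-qa} proved quasianalyticity for smooth functions in polynomially bounded o-minimal structures. Conversely, quasianalytic classes generate such structures by Rolin, Speissegger, and Wilkie \cite{RSW}, see also \cite{LGR,RS,Guenet}. Those theorems assume control of the germs at every point of a box. Theorem B gives control at a single point, so we need a different passage to o-minimality.

We now outline the proofs. Theorem B comes from Theorem~\ref{thm:formal}, which says that a formal curve solving finitely many equations in the $f_i$ is approximated by a true solution. We prove this by induction on the number of occurrences of the $f_i$. As $a_1$ is generic we can move it and let everything else follow. This deforms a formal solution into one along which the argument of $f_1$ is constant, and so eliminates $f_1$. For Theorem A we use resolution of singularities to attach a dimension to each infinitesimal point of an ultrapower. We show that boundary points of definable sets never raise this dimension. They then generate a valued field which is too small to contain an infinite definable set.

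We give two consequences. The first has no model-theoretic hypothesis.

\begin{thmC}
Let $f:\R^n\to\R$ be continuous. For all $a$ outside a meager null set, at least one of the following holds.
\begin{enumerate}
\item The germ theory of $f$ at $a$ is complete, o-minimal, and polynomially bounded.
\item For every box $B$ around $a$, the structure $(\R,<,+,\times,f|_B)$ defines $\Z$.
\end{enumerate}
\end{thmC}

The second concerns expansions of $(\R,<,+)$. Such an expansion is \textbf{generically locally o-minimal} if each definable $X\subseteq\R$ has a dense open subset of points near which $X$ is a finite union of points and intervals. Given $p_i\in X_i\subseteq\R^{n_i}$, let $\Sa I_\eps$ be the structure on $[-\eps,\eps]$ with the order, the graph of addition, and the sets $(X_i-p_i)\cap[-\eps,\eps]^{n_i}$. We say that the $X_i$ have \textbf{o-minimal germs} at the $p_i$ if for every formula there is $N$ such that, for all small $\eps$, its instances define in $\Sa I_\eps$ only unions of at most $N$ points and intervals.

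\begin{thmD}
Suppose $\Sa R$ is an $\nip$ expansion of $(\R,<,+)$ by closed sets, or more generally any generically locally o-minimal expansion. Let $X_1,\ldots,X_m$ be definable sets. Then there are dense $G_\delta$ subsets $\Gamma_i\subseteq X_i$ such that the $X_i$ have o-minimal germs at every choice of $p_i\in\Gamma_i$.
\end{thmD}

Walsberg's theorem \cite[Theorem C]{Walsberg} concerns the germ of one subset of $\R$. Theorem D extends it to everything definable from the germs of finitely many sets of any arity.

\section{Notation and conventions}

We use the sup norm $|x|$ and its balls. The fiber of $Z\subseteq A\times B$ over $u\in A$ is $Z_u$. Primes never denote derivatives. The Taylor series of a smooth germ $F$ is $\widehat F$. ``Definable'' allows parameters and ``$0$-definable'' does not.

Every subset of $\R^n$ and every real function extends to an ultrapower of $\R$, and we keep the same name for the extension. Internal sets and functions are ultraproducts of real ones. The theorems of calculus hold for them by transfer. Degrees, exponents, and orders of differentiation are always standard natural numbers.

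\section{Background on expansions of $(\R,<,+)$}

An expansion of $(\R,<,+)$ is \textbf{type A} if no definable, somewhere dense subset of $\R$ has a definable ordering of type $\omega$. It is \textbf{field-type} if there are an open interval $I$ and definable $\oplus,\otimes$ with $(I,<,\oplus,\otimes)$ isomorphic to the real ordered field. By Hieronymi \cite{discrete}, an expansion of the real field is type A if and only if it does not define $\Z$. Generically locally o-minimal expansions are clearly type A.

We use the $D_\Sigma$ sets of \cite{FHW}. They are definable, they include the constructible definable sets, and they are closed under continuous definable images. Fact~\ref{fact:fhw} is due to Fornasiero, Hieronymi, and Walsberg \cite[Theorems D and E]{FHW}, and Fact~\ref{fact:smooth} to Hieronymi and Walsberg \cite[Theorems A and B]{HW-tetra}.

\begin{fact}\label{fact:fhw}
Suppose $\Sa R$ is type A.
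\begin{enumerate}
\item A $D_\Sigma$ set with empty interior is nowhere dense and null.
\item The union of a monotone definable family $(X_\delta)_{\delta>0}$ of nowhere dense subsets of $\R^n$ is nowhere dense.
\item The image of a totally disconnected $D_\Sigma$ set under a continuous definable real function has empty interior.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:smooth}
Suppose $\Sa R$ is type A and $f$ is a continuous definable function on an open set. For each $r$ the function $f$ is $C^r$ on a dense open subset of its domain. If $\Sa R$ is not field-type then $f$ is locally affine on a dense open subset.
\end{fact}

A \textbf{sequence set} is the range of a sequence of reals which decreases strictly to $0$. Fact~\ref{fact:ms} is a theorem of Miller and Speissegger \cite{MS}.

\begin{fact}\label{fact:ms}
If an expansion of the real field defines no sequence set, then its closed definable sets generate an o-minimal structure.
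\end{fact}

Fact~\ref{fact:glo} combines \cite[Theorem C]{Walsberg} with \cite[Proposition 3.4]{Miller-tame}.

\begin{fact}\label{fact:glo}
An $\nip$ expansion of $(\R,<,+)$ by closed sets is generically locally o-minimal. In a generically locally o-minimal expansion, each definable set $X$ has a dense open subset of points near which $X$ is, after permuting coordinates, the graph of a continuous map on an open subset of some $\R^d$.
\end{fact}

\section{Leaves}\label{section:leaves}

\textbf{In Sections \ref{section:leaves} to \ref{section:B}, $\Sa R$ is an expansion of the real field in a countable language which does not define $\Z$. If $\Sa R$ defines a sequence set we assume that one is $0$-definable. We let $\RR$ be the ultrapower of $\R$ by a nonprincipal ultrafilter on $\N$.}

A point of $\R^n$ or $\RR^n$ is \textbf{generic} if it lies in no $0$-definable closed nowhere dense set. By Fact~\ref{fact:fhw} the generic points of $\R^n$ form a dense $G_\delta$ of full measure. By Fact~\ref{fact:smooth} a continuous $0$-definable function on an open set is smooth at each generic point of its domain.

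By $\aleph_1$-saturation, any countable intersection of neighbourhoods of a point of $\RR^n$ contains a ball around that point. So the generic points of $\RR^n$ form an open set, and a smooth internal germ is $C^r$ for all $r$ on a single ball.

Hieronymi and Walsberg \cite[Theorem 4.7]{HW-Miller} decompose closed nowhere dense sets into continuous leaves by measuring gaps against a sequence set. Proposition~\ref{prop:leaves} is a differentiable version. Its proof uses their method and measures the derivatives as well.

\begin{prop}\label{prop:leaves}
Let $Z\subseteq\R^n\times\R$ be $0$-definable, closed, and nowhere dense, and let $r\geq1$. There are a $0$-definable dense open $U\subseteq\R^n$ and a $0$-definable closed nowhere dense $Z'\subseteq\R^n\times\R$ such that the following hold for all $u\in U$.
\begin{enumerate}
\item $Z_u$ has empty interior.
\item For each $y\in Z_u$ there is exactly one continuous germ $\lambda$ at $u$ with $\lambda(u)=y$ and graph contained in $Z$.
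\item This germ is $C^r$, and the graph of each $\partial_j\lambda$ is contained in $Z'$.
\end{enumerate}
\end{prop}

\begin{proof}
If there is no definable sequence set, apply Fact~\ref{fact:ms} and $C^r$ cell decomposition. So fix a $0$-definable sequence set $E$. Apply $\tau(y):=y/\sqrt{1+y^2}$ in the last coordinate and add $\R^n\times\{-1,1\}$. We may then suppose that $Z\subseteq\R^n\times[-1,1]$.

A \emph{gap} at $u$ is a component of $[-1,1]\setminus Z_u$. For $y$ in a gap at $u$, let $\alpha(u,y)<\beta(u,y)$ be the endpoints of that gap. Call the gap \emph{$\delta$-regular} if there is a neighbourhood of $u$ on which $\alpha(\cdot,y),\beta(\cdot,y)$ are $C^{r+1}$ and each of the functions
\[
\beta-\alpha-e,\qquad |\partial^\nu\alpha|-1/e,\qquad |\partial^\nu\beta|-1/e\qquad(e\in E,\ e\geq\delta,\ |\nu|\leq r+1)
\]
has constant sign. This does not depend on the choice of $y$ in the gap. Let $X_\delta$ be the set of $u$ such that $Z_u$ contains an interval of length $\delta$, or some gap at $u$ of length at least $\delta$ is not $\delta$-regular. This definable family grows as $\delta$ decreases.

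We show that $X_\delta$ is nowhere dense. Every interval of length $\delta$ in $[-1,1]$ contains one of finitely many fixed intervals $J$, and each set $\{u:J\subseteq Z_u\}$ is closed with empty interior. Likewise every gap of length at least $\delta$ contains one of finitely many fixed points $y$. For such $y$ the functions $\alpha(\cdot,y),\beta(\cdot,y)$ are semicontinuous on the open set $\{u:(u,y)\notin Z\}$. So the set where their oscillation is at least $\eta$ is nowhere dense for each $\eta>0$. By Facts \ref{fact:fhw}(2) and \ref{fact:smooth} they are continuous, and then $C^{r+1}$, on a dense open subset. Finitely many continuous functions have locally constant signs on a dense open set. Hence $X_\delta$ is nowhere dense.

Let $U$ be the complement of the closure of $\bigcup_\delta X_\delta$. It is dense by Fact~\ref{fact:fhw}(2). For $u\in U$ statement (1) holds, and every gap at $u$ is $\delta$-regular for every $\delta$.

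Fix $e\in E$ and $u\in U$. Each of the finitely many gaps at $u$ of length at least $e$ continues to a gap of length at least $e$ at all nearby points. There are no other such gaps nearby. Otherwise a sequence of them would converge to an interval of length at least $e$, and by (1) this interval meets a gap at $u$. The sequence would eventually consist of continuations of that gap, which therefore has length at least $e$, a contradiction. So the gaps of length at least $e$ form a covering space of $U$. Let $B\subseteq U$ be a bounded open box. It follows that each gap at a point of $B$ extends to a band over $B$, disjoint from $Z$ and bounded by two $C^{r+1}$ functions whose graphs lie in $Z$.

Let $\alpha$ be one of these boundary functions. As $|\alpha|\leq1$, the mean value theorem for iterated differences gives $C$, depending only on $B$ and $r$, such that each $|\partial^\nu\alpha|$ with $|\nu|\leq r+1$ is at most $C$ somewhere on $B$. Fix $e\in E$ with $1/e>C$. The sign of $|\partial^\nu\alpha|-1/e$ is locally constant, so $|\partial^\nu\alpha|<1/e$ on all of $B$. By (1) every $y\in Z_u$ is a limit of endpoints of gaps. Arzel\`a--Ascoli now yields a $C^r$ limit $\lambda$ of boundary functions with $\lambda(u)=y$.

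Suppose two continuous functions on a box in $U$ have graphs in $Z$ and differ at some point. Then a gap lies between them there, and its band separates them everywhere. This proves uniqueness.

Finally consider the points $(u,\partial_j(\tau^{-1}\circ\alpha)(u))$, where $u\in U$ and $\alpha$ is a boundary function with $|\alpha(u)|<1$. Those which come from gaps of length at least $\delta$ lie, locally over $U$, on finitely many graphs of continuous functions on open sets. By Fact~\ref{fact:fhw}(2) the closure $Z'$ of the set of all these points is nowhere dense. It contains the graph of $\partial_j(\tau^{-1}\circ\lambda)$, as $\lambda$ is a $C^1$ limit of boundary functions. This is (3) in the original coordinates.
\end{proof}

Proposition~\ref{prop:flow} says that when a generic point moves, every element of $\RR$ can be made to follow it. In the o-minimal case the resulting derivations are $T$-derivations in the sense of Fornasiero and Kaplan \cite{FK}.

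\begin{prop}\label{prop:flow}
Let $a\in\RR^n$ be generic. There is a map $b\mapsto\tilde b$ from $\RR$ to the smooth internal germs at $a$ with the following properties.
\begin{enumerate}
\item $\tilde b(a)=b$, and $\tilde a_j$ is the $j$th coordinate function.
\item If $h$ is a continuous $0$-definable function on an open set containing $b=(b_1,\ldots,b_k)$, then $\widetilde{h(b)}=h(\tilde b_1,\ldots,\tilde b_k)$.
\item If $c=\partial_j\tilde b(a)$ then $\tilde c=\partial_j\tilde b$.
\item If $Y$ is closed and $0$-definable and $b\in Y$, then $\tilde b(u)\in Y$ for all $u$ near $a$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend the set of coordinates of $a$ to a maximal $S\subseteq\RR$ all of whose finite tuples of distinct elements are generic. For each $b\in\RR$ there is such a tuple $t=(a,t')$ from $S$ with $(t,b)$ in a $0$-definable closed nowhere dense set $Z$. Proposition~\ref{prop:leaves} and transfer give a unique continuous internal germ $\lambda_b$ at $t$ with $\lambda_b(t)=b$ and graph in $Z$. It is smooth. By uniqueness it does not change if we enlarge $Z$, and it does not depend on new variables if we enlarge $t$. So $\tilde b(u):=\lambda_b(u,t')$ is well defined.

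Uniqueness gives (1). It also gives (3), as the graph of $\partial_j\lambda_b$ lies in $Z'$.

For (2) choose $t$ and $Z$ which work for all $b_i$, and let $U$ be as in Proposition~\ref{prop:leaves}. The set
\[
\{(u,h(y)):u\in U,\ y\in(Z_u)^k,\ y\in\operatorname{dom}h\}
\]
is $D_\Sigma$. Its fibers have empty interior by Fact~\ref{fact:fhw}(3), so it is nowhere dense. Its closure contains the graph of $h(\lambda_{b_1},\ldots,\lambda_{b_k})$, so this germ is $\lambda_{h(b)}$.

For (4) apply (2) to the distance from $Y$, noting that $\tilde0=0$.
\end{proof}

Let $\theta_w(b)\in\RR[[w_1,\ldots,w_n]]$ be the Taylor series of $\tilde b$ at $a$. By (2) the map $\theta_w$ is a ring homomorphism. We apply it to power series coefficientwise. Then (3) gives
\begin{equation}\label{eq:group}
\theta_v(\theta_w(b))=\theta_{v+w}(b).
\end{equation}

\section{Formal solutions}

Let $f_1,\ldots,f_m$ be any list of continuous $0$-definable functions on open sets. We use variables $x=(u_1,\ldots,u_m,y)$, where $u_i$ is a block of arguments for $f_i$ and $y$ is any further tuple. A \textbf{term} is a polynomial over $\RR$ in $x$ and the expressions $\partial^\nu f_i(u_i)$. It is \textbf{rational} if its coefficients lie in $\Q$. Partial derivatives of terms are terms. A point is \textbf{admissible} if each $u_i$ is a generic point of the domain of $f_i$. Terms are smooth near admissible points.

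A \textbf{formal curve} is a tuple $\gamma$ from $\RR[[s]]$ with $\gamma(0)$ admissible. We let $\gamma_K$ be its truncation to degree at most $K$. For a term $H$ we define $H(\gamma)\in\RR[[s]]$ by substitution in the Taylor series of $H$. All $O$-estimates refer to $s\to0$ in $\RR$, with constants in $\RR$.

\begin{theorem}\label{thm:formal}
Suppose the terms $H_1,\ldots,H_p$ vanish on a formal curve $\gamma$, and let $K\in\N$. Then there is a smooth internal germ $x(s)=\gamma_K(s)+O(s^{K+1})$ such that $H_j(x(s))=0$ for all $j$ and all small $s>0$.
\end{theorem}

We prove this together with Proposition~\ref{prop:horn}, which requires some definitions. A \textbf{system along $\gamma$} is a tuple $G=(G_1,\ldots,G_r)$ of terms which vanish on $\gamma$ and whose Jacobian at $\gamma$ has rank $r$ over $\RR((s))$. Split the variables as $(x',x'')$ so that $\Delta:=\det(\partial G/\partial x'')$ does not vanish on $\gamma$. Cramer's rule gives vector fields $\xi_j$, with terms as coefficients, such that $\xi_jG=0$ and $\xi_jx'_k=\delta_{jk}\Delta$. They are rational when $G$ is.

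A term $H$ is \textbf{formally zero on $G$} if its Taylor expansion $H(\gamma+X)\in\RR((s))[[X]]$ lies in the ideal generated by the $G_k(\gamma+X)$. The quotient by this ideal is $\RR((s))[[X']]$, and $\xi_j$ acts on it as a unit times $\partial/\partial X'_j$. So $H$ is formally zero on $G$ exactly when $H$ and all its iterated $\xi$-derivatives vanish on $\gamma$.

A \textbf{horn} around $\gamma$ is a set
\[
\{x:|x-\gamma_K(s)|<s^K\text{ for some }0<s<\delta\}
\]
with $K\geq1$ and $\delta>0$. Each horn contains a horn of any larger order $K$.

\begin{prop}\label{prop:horn}
Suppose $G$ is a system along $\gamma$ and $H$ is formally zero on $G$. Then $H$ vanishes at every zero of $G$ in some horn around $\gamma$.
\end{prop}

Lemma~\ref{lem:chart} is the familiar rescaling behind Tougeron's implicit function theorem \cite{Tougeron}.

\begin{lemma}\label{lem:chart}
Let $G$ be a system along $\gamma$, let $e$ be the order of $\Delta(\gamma)$, let $\kappa>e$, and put $c:=\gamma_{\kappa+e}$. There is a smooth germ $\zeta$ with $\zeta(0)=0$ such that, for $(s,z',z'')$ near $0$ and $s\neq0$,
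\[
G\big(c'(s)+s^{\kappa+e}z',\ c''(s)+s^\kappa z''\big)=0\quad\Longleftrightarrow\quad z''=\zeta(s,z').
\]
Put $\Phi(s,z'):=(c'(s)+s^{\kappa+e}z',\,c''(s)+s^\kappa\zeta(s,z'))$. If $H$ is formally zero on $G$ then $H\circ\Phi$ is flat at $0$.
\end{lemma}

\begin{proof}
Let $J(s):=(\partial G/\partial x'')(c(s))$. Then $\det J(s)=\Delta_0s^e+O(s^{e+1})$ with $\Delta_0\neq0$, and $G(c(s))=O(s^{\kappa+e+1})$. Multiply the left hand expression by $s^{-\kappa-e}\operatorname{adj}J(s)$. As $2\kappa>\kappa+e$, Taylor's formula shows that the product is a smooth germ. Its value at $s=0$ is $Az'+\Delta_0z''$ for a constant matrix $A$. The implicit function theorem gives $\zeta$.

The same computation in formal series shows that $\gamma=\widehat\Phi(s,\omega(s))$ for some $\omega$ with $\omega(0)=0$. Substitute $\widehat\Phi(s,\omega(s)+Z)-\gamma$ for $X$. This kills each $G_k(\gamma+X)$, hence also $H(\gamma+X)$. So the Taylor series of $H\circ\Phi$ is zero.
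\end{proof}

The zeros of $G$ in a thin horn of order $\kappa+e+1$ have the form $\Phi(s,z')$ with $s>0$ and $z'=O(s)$. So Proposition~\ref{prop:horn} holds as soon as $H\circ\Phi$ vanishes near $0$ for $s>0$.

Suppose $m=0$. Then $H\circ\Phi$ is a smooth semialgebraic germ over the real closed field $\RR$. Such a germ is determined by its Taylor series \cite[Section 2.9]{BCR}, so Proposition~\ref{prop:horn} holds. The next three lemmas therefore prove both Theorem~\ref{thm:formal} and Proposition~\ref{prop:horn} by induction on $m$.

\begin{lemma}\label{lem:slide}
Proposition~\ref{prop:horn} for $m-1$ functions implies Proposition~\ref{prop:horn} for $m$ functions and rational $G,H$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:flow} to $a:=u_1(\gamma(0))$ and put $\Psi(w,s):=\theta_w(\gamma)$. For each rational term $T$, Proposition~\ref{prop:flow}(2) gives $T(\Psi)=\theta_w(T(\gamma))$. So $T(\Psi)=0$ if $T(\gamma)=0$, and otherwise $T(\Psi)$ is a power of $s$ times a unit.

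We have $u_1(\Psi(w,0))=a+w$. So there is a unique formal $w(s)$ with $w(0)=0$ such that $\chi(s):=\Psi(w(s),s)$ satisfies $u_1(\chi)=a$. By the previous paragraph, $G$ is a system along $\chi$ and $H$ is formally zero on it. The columns of $\partial_w\Psi$ lie in the kernel of $dG(\Psi)$, and $du_1$ maps them to a basis. Hence $d(G,u_1)$ is surjective both at $\gamma$ and at $\chi$.

Substitute $a$ for $u_1$. Then $G$ and $H$ become terms in $m-1$ functions, $G$ remains a system along $\chi$, and $H$ remains formally zero on it. By hypothesis there are $K$ and $\delta>0$ such that $(a,\chi_K,\delta)$ lies in the following $0$-definable set $Y$. It consists of the triples $(u,c,\delta)$, with $c$ a polynomial curve of degree at most $K$, for which there are no $0<s<\delta$ and $x$ satisfying
\[
|x-c(s)|<s^K,\quad G(x)=0,\quad u_1(x)=u,\quad d(G,u_1)\text{ is onto at }x,\quad H(x)\neq0.
\]
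Here $x$ ranges over the $0$-definable open set on which the functions occurring in $G,H$ are $C^1$. The complement of $Y$ is open by the implicit function theorem. So Proposition~\ref{prop:flow}(4) gives
\begin{equation}\label{eq:Y}
(u,\widetilde{\chi_K}(u),\tilde\delta(u))\in Y\quad\text{for all $u$ near $a$.}
\end{equation}

Put $v(s):=u_1(\gamma(s))-a$. We claim that substituting $v(s)$ for $v$ in $\theta_v(\chi)$ gives $\gamma$. By \eqref{eq:group} we have $\theta_v(\chi)=\Psi(W(v,s),s)$, where $W(v,s):=v+\theta_v(w(s))$. Applying $\theta_v$ to $u_1(\chi)=a$ gives $u_1(\Psi(W(v,s),s))=a+v$. So both $W(v(s),s)$ and $0$ solve the equation $u_1(\Psi(W,s))=a+v(s)$. They agree by the formal implicit function theorem, and the claim follows.

Choose $K'>K$ greater than the order on $\gamma$ of a nonzero maximal minor of $d(G,u_1)$. Suppose $s>0$ is small, $|x-\gamma_{K'}(s)|<s^{K'}$, and $G(x)=0$. Then that minor is nonzero at $x$. Put $u:=u_1(x)$. By the claim and Taylor's theorem,
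\[
\widetilde{\chi_K}(u)(s)=\gamma_K(s)+O(s^{K+1})=x+O(s^{K+1}).
\]
So \eqref{eq:Y} applies and $H(x)=0$.
\end{proof}

\begin{lemma}\label{lem:coeff}
Proposition~\ref{prop:horn} for $m$ functions and rational $G,H$ implies Theorem~\ref{thm:formal} for $m$ functions.
\end{lemma}

\begin{proof}
Treat the coefficients of the $H_j$ as new variables $\lambda$, constant along $\gamma$. The $H_j$ are now rational, and we must find a solution on which $\lambda$ is constant.

Let $I$ be the set of rational terms which vanish on $\gamma$. Let $G$ be a system along $\gamma$ of maximal length with entries in $I$, and let $V$ be the span of the $dG_k(\gamma)$. Then $dH(\gamma)\in V$ for all $H\in I$. Choose a maximal subtuple $\lambda'$ of $\lambda$ whose differentials are independent modulo $V$. Extend it to a tuple $x'$ of variables whose differentials form a basis modulo $V$, and let $x''$ be the remaining variables. Then $\Delta(\gamma)\neq0$.

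As $\xi_j(\gamma)$ annihilates $V$, the set $I$ is closed under $\xi_j$. So every element of $I$ is formally zero on $G$. If $x'_j$ is not in $\lambda'$ then $\xi_j(\gamma)$ also annihilates $d\lambda'$, so $\xi_j\lambda_k\in I$ for every $k$. By hypothesis there is a horn in which these finitely many terms $\xi_j\lambda_k$, and the $H_j$, vanish at all zeros of $G$.

Take $\kappa$ large in Lemma~\ref{lem:chart} and put $x(s):=\Phi(s,0)$. This curve approximates $\gamma$ to the required order and lies in the horn for small $s>0$. Its $\lambda'$-coordinates are constant. So for small $s>0$ its velocity is a linear combination of the $\xi_j$ with $x'_j$ not in $\lambda'$. Hence all of $\lambda$ is constant along it.
\end{proof}

\begin{lemma}\label{lem:ray}
Theorem~\ref{thm:formal} for $m$ functions implies Proposition~\ref{prop:horn} for $m$ functions.
\end{lemma}

\begin{proof}
Let $\Phi$ be as in Lemma~\ref{lem:chart}. Take a ball $B$ around $0$ on which $\Phi$ is smooth with admissible values, and so small that the graph of $\zeta|_B$ lies in an open set where the equivalence of that lemma holds. Fix $(s_1,z_1)\in B$ with $s_1>0$ and put $\psi(\tau):=\Phi(\tau s_1,\tau z_1)$. Let $\tau_0\in[0,1]$ be maximal such that $H\circ\psi$ vanishes on $[0,\tau_0]$. It suffices to show that $\tau_0=1$.

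Suppose not. Then $H\circ\psi$ is flat at $\tau_0$. This is clear if $\tau_0>0$, and follows from Lemma~\ref{lem:chart} if $\tau_0=0$. So the Taylor series of $(\tau,\psi(\tau))$ at $\tau_0$ is a formal solution of
\[
G(x)=0,\qquad H(x)=0,\qquad x'=\psi'(\tau).
\]
Here $\psi'$, the $x'$-part of $\psi$, is a polynomial. Theorem~\ref{thm:formal} gives a solution $(\tau(s),x(s))$ with $\tau(s)=\tau_0+s+O(s^{\kappa+1})$ and $x(s)=\psi(\tau(s))+O(s^{\kappa+1})$. In the coordinates $(z',z'')$ of Lemma~\ref{lem:chart}, the points $x(s)$ and $\psi(\tau(s))$ have the same $z'$, and their $z''$ differ by $O(s)$. Both are zeros of $G$, so they are equal. Thus $H\circ\psi$ vanishes beyond $\tau_0$, a contradiction.
\end{proof}

\section{Proof of Theorem B}\label{section:B}

Let the $f_i$ be as in Theorem A. Let $\Sa R$ be the expansion of the real field by the $f_i$, together with a sequence set if they define one. Let $\Gamma_i$ be the set of generic points of $O_i$, and fix $a_i\in\Gamma_i$. We view the elements of $\A(g)$ as germs over $\RR$. Terms may now involve any finite list of the $f_i$, with repetitions.

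Call a smooth germ $F$ \textbf{equational} if there is a ball $B$ around $0$ in $\RR^n$, on which $F$ is smooth, with the following property. For each $z\in\RR[[s]]^n$ with $z(0)\in B$ there are a finite set $\Sigma$ of terms in variables $(t,x,y,w)$ and a formal curve $(s,z,F(z),\omega)$ on which $\Sigma$ vanishes, such that every zero of $\Sigma$ which is close to the initial point of this curve and has $t>0$ satisfies $y=F(x)$.

\begin{lemma}\label{lem:equational}
Every germ in $\A(g)$ is equational.
\end{lemma}

\begin{proof}
Polynomials are equational. So is $\partial^\nu g_i$: use the equations $w=a_i+x$ and $y=\partial^\nu f_i(w)$, with $B$ so small that $a_i+B$ consists of generic points. Sums, products, compositions, and inverses of units preserve equationality, since we can join the sets of equations and use new variables for intermediate values.

Suppose $F(x,y)$ is equational and $\phi$ is its implicit function. Take the equations for $F$ along $(z,\phi(z))$ and add the equation that the value of $F$ is $0$. Local uniqueness of $\phi$ shows that $\phi$ is equational.

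Next suppose that $F$ is smooth and that $x_1^kF$ and $F|_{x_1=0}$ are equational. We show that $F$ is. If $z_1=0$, use the equation $x_1=0$ and the equations for $F|_{x_1=0}$. Otherwise write $z_1=s^j\omega_0$ with $\omega_0(0)\neq0$. Take the equations for $x_1^kF$, with value $y_0$, and add $x_1=t^jw_0$ and $x_1^ky=y_0$. A nearby zero with $t>0$ has $x_1\neq0$, so $y=F(x)$.

Now consider the germs all of whose derivatives, of order $0$ and higher, are equational. By the above and the chain rule, this class contains the polynomials and the $g_i$ and is closed under sums, products, derivatives, composition, and implicit functions. Suppose $F_0$ is in the class and $F=F_0/x_1$. Then $x_1^{|\nu|+1}\partial^\nu F$ is a polynomial in $x$ and the derivatives of $F_0$. On $x_1=0$ we have $\partial^\nu F=(\nu_1+1)^{-1}\partial_1\partial^\nu F_0$. So $F$ is in the class by the previous paragraph. Hence the class contains $\A(g)$.
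\end{proof}

We can now prove Theorem B.

\begin{proof}
Let $F\in\A(g)$ be flat, let $B$ witness that $F$ is equational, and fix $p\in B$. Let $\tau_0\in[0,1]$ be maximal such that $\tau\mapsto F(\tau p)$ vanishes on $[0,\tau_0]$, and suppose that $\tau_0<1$. This function is flat at $\tau_0$, so $F(z)=0$ for $z:=(\tau_0+s)p$. Take $\Sigma$ for this $z$ and add the equations $x=(\tau_0+t)p$ and $y=0$. By Theorem~\ref{thm:formal} they have a solution with $t=s+O(s^2)$. So $F((\tau_0+t)p)=0$ for all small $t>0$, a contradiction. Thus $F$ vanishes on $B$. By transfer it vanishes on a real neighbourhood of $0$.
\end{proof}

\section{Infinitesimal points}

\textbf{In this section and the next, $\A=\A(g)$ is quasianalytic, $\A_n$ is its set of germs in $n$ variables, and $M$ is an arbitrary ultrapower of $\R$.} We use nothing else about $g$. Let $\mu$ be the set of infinitesimals of $M$ and $\st$ the standard part map. Each $F\in\A_n$ gives a smooth function on $\mu^n$. The ring $\A_n$ is a domain, and we let $\K_n$ be its fraction field.

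A germ is \textbf{normal} if it is a monomial times a unit of $\A_n$. By quasianalyticity and division, a germ is normal as soon as its Taylor series is. So factors of normal germs are normal. Also, if $F$, $G$, and $F-G$ are normal then one of $F,G$ divides the other \cite[Lemma 4.7]{BM}.

A \textbf{presentation} of $x\in\mu^n$ of length $d$ is an equation $x=\sigma(w)$ with $w\in\mu^d$, $\sigma\in\A_d^n$, and $\sigma(0)=0$. We call $x$ \textbf{free} if it has no presentation of length less than $n$. Subtuples of a free tuple are free, and its coordinates are nonzero. In a presentation of minimal length $w$ is free. If $x\in\mu^n$ is free and $x=\sigma(w)$ has length $n$, we call $w$ a \textbf{refinement} of $x$. A refinement is again free.

Lemma~\ref{lem:normal} is the normalization algorithm of \cite[Section 4]{BM} and \cite{RSW}, followed along a single point. We include the proof to make clear that it uses only germs at the origin.

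\begin{lemma}\label{lem:normal}
Let $x\in\mu^n$ be free and let $F_1,\ldots,F_k\in\A_n$ be nonzero. Then there is a refinement $x=\sigma(w)$ such that each $F_j\circ\sigma$ is normal. In particular $F_j(x)\neq0$.
\end{lemma}

\begin{proof}
Taking the product, we may assume there is a single germ $F$. We use induction on $n$, the case $n=0$ being trivial. Write $x=(x',y)$. After a linear change of variables $F(0,y)$ has finite order $e$. We show by induction on $e$ that $x'^\beta F$ can be made normal for every $\beta$. This is clear if $e=0$.

Suppose $e\geq1$. Translate $y$ by the implicit solution of $\partial_y^{e-1}F=0$. Then
\[
F=Uy^e+\sum_{j\leq e-2}c_j(x')y^j
\]
with $U$ a unit and $c_j(0)=0$. If every $c_j$ is zero we are done. Otherwise refine $x'$ so that its coordinates, the nonzero $c_j$, and the nonzero differences of the $c_j^{e!/(e-j)}$ become normal. Then substitute $\pm x_i^{e!}$ for each variable $x_i$ in $x'$, choosing the signs so that the roots exist in $M$. Each nonzero $c_j$ is now $x'^{(e-j)\alpha_j}$ times a unit, and the $\alpha_j\in\N^{n-1}$ are totally ordered coordinatewise. Let $\alpha\neq0$ be the least of them, and choose $i$ such that the $i$th entry of $\alpha$ is positive.

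If $y/x_i$ is infinite, substitute $yx_i$ for $x_i$. Then $F$ becomes $y^e$ times a unit and we are done. Otherwise let $\lambda:=\st(y/x_i)$ and substitute $x_i(\lambda+y)$ for $y$. Then $F$ becomes $x_i^eF_1$, where $F_1(0,y)$ is a polynomial in $\lambda+y$ of degree $e$ with no term of degree $e-1$. If $F_1(0,y)$ has order less than $e$ we apply induction on $e$. If it has order $e$ then $\lambda=0$. In that case $F_1$ has the same form as $F$ with $|\alpha|$ reduced by one, and we repeat this step.
\end{proof}

So evaluation at a free $z\in\mu^d$ embeds $\K_d$ into $M$. Let $\K(z)$ be the image. It is contained in $\K(w)$ for each refinement $w$ of $z$. For $b\in M$ put $b^\natural:=b-\st b$ if $b$ is finite, and $b^\natural:=1/b$ otherwise. A minimal presentation of $(b_1^\natural,\ldots,b_k^\natural)$ shows that every finite subset of $M$ lies in some $\K(z)$.

\begin{lemma}\label{lem:refine}
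Let $z\in\mu^d$ be free.
\begin{enumerate}
\item Given finitely many nonzero elements of $\K(z)$, there is a refinement $w$ in which each is a Laurent monomial times a unit, and each infinitesimal one is the value of a germ in $\A_d$ vanishing at $0$.
\item For each $b\in M$, either $(z,b^\natural)$ is free or $b\in\K(w)$ for some refinement $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) normalize the numerators, the denominators, and their nonzero differences. In each fraction one of the two then divides the other. For (2), if $(z,b^\natural)$ is not free then it has a presentation of length at most $d$. The length is exactly $d$ because $z$ is free.
\end{proof}

Lemma~\ref{lem:cut} is a form of fiber cutting, compare \cite[Section 3]{BM}.

\begin{lemma}\label{lem:cut}
Suppose $\sigma\in\A_n^p$ vanishes at $0$ and all minors of size $e+1$ of its Jacobian are zero. Then $\sigma(w)$ has a presentation of length at most $e$ for every $w\in\mu^n$. Consequently, if $z=\sigma(w)$ and both $z$ and $w$ are free, then $\sigma$ is a submersion at $w$.
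\end{lemma}

\begin{proof}
We use induction on $n$, and take $e$ minimal. Let $P$ be the set of $w'\in\mu^n$ with $\sigma(w')=\sigma(w)$. If some point of $P$ is not free, compose $\sigma$ with a shorter presentation of that point and apply induction.

So suppose every point of $P$ is free. By Lemma~\ref{lem:normal}, $\sigma$ has constant rank $e$ near each point of $P$. Let $q(w'):=\sum_jr_j(w'_j)^2$ with $r_j$ positive reals. The set of $w'\in P$ with $q(w')\leq q(w)$ is internal, closed, and bounded. So $q$ attains a minimum on $P$, at some $w'$. There $dq$ vanishes on $\ker d\sigma$. So the minors of size $e+1$ of $(\sigma,q)$ vanish at the free point $w'$, hence identically. Thus each $\eta\in\ker d\sigma(w)$ satisfies $\sum_jr_jw_j\eta_j=0$ for all choices of the $r_j$. As the $w_j$ are nonzero we get $\eta=0$. So $e=n$, and $\sigma(w)$ is itself the required presentation.

For the last claim, if all minors of size $p$ vanished at $w$ they would be zero, and then $z$ would not be free.
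\end{proof}

We need one more construction. Write $M=\R^{\mathcal U}$, fix a nonprincipal ultrafilter $\mathcal W$ on $\N$, and let $M^+:=(\R^{\mathcal W})^{\mathcal U}$. This is again an ultrapower of $\R$, and it is an elementary extension of $M$ for all real relations. Working in each coordinate gives two facts.
\begin{itemize}
\item Every $x\in M^+$ with $|x|$ bounded by an element of $M$ has a standard part $\st_Mx\in M$, meaning that $|x-\st_Mx|$ is less than every positive element of $M$.
\item Every point in the closure of an internal $X\subseteq M^n$ is $\st_M$ of a point of the extension of $X$ to $M^+$.
\end{itemize}
By continuity $\st_M$ commutes with the functions given by $\A$. So an infinitesimal tuple $z'$ from $M^+$ is free whenever $\st_Mz'$ is.

\section{Proof of Theorem A}

For an $L$-formula $\varphi(x)$ we write $\varphi(e;x)$ for the relation ``$\R_e(g)\models\varphi(x)$'', and for its extension to $M$. Each positive $\eps\in\mu$ gives an $L$-structure $M_\eps$ on $M$. It is an ultraproduct of structures $\R_e(g)$, and $M_\eps\models\varphi(x)$ exactly when $\varphi(\eps;x)$ holds. In particular $M_\eps\models T(g)$.

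\begin{prop}\label{prop:constant}
Let $z\in\mu^d$ be free and let $\rho=(\rho_0,\ldots,\rho_n)\in\K_d^{1+n}$ with $\rho_0(z)$ positive and infinitesimal. For every $L$-formula $\varphi(x_1,\ldots,x_n)$, the truth value of $\varphi(\rho(\cdot))$ is constant near $z$.
\end{prop}

We prove this by induction on $\varphi$, for all $M$ at once. Lemma~\ref{lem:boundary} is used both during the induction and afterwards.

\begin{lemma}\label{lem:boundary}
Suppose Proposition~\ref{prop:constant} holds for $\psi(x,y)$. Let $z,\rho$ be as there and put $X:=\{y\in M:\psi(\rho(z),y)\}$.
\begin{enumerate}
\item Any finitely many boundary points of $X$ lie in $\K(w)$ for some refinement $w$ of $z$.
\item If $X$ is nonempty then it meets $\K(w)$ for some refinement $w$ of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(z,b^\natural)$ is free, then Proposition~\ref{prop:constant} at this point shows that $b$ is not a boundary point of $X$. So each boundary point lies in some $\K(w)$ by Lemma~\ref{lem:refine}(2). Repeating this with $w$ in place of $z$ gives (1).

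The set $X$ is internal. If it is nonempty, then it contains one of its boundary points or an open interval whose endpoints are boundary points or $\pm\infty$. As $\K(w)$ is a field, (2) follows from (1).
\end{proof}

We now prove Proposition~\ref{prop:constant}.

\begin{proof}
An element of $\K_d$ which vanishes at $z$ is zero, so its sign is constant near $z$. This settles polynomial equations and inequalities.

The other atomic formulas say that $|\phi|\leq\rho_0$ and $g_i(\phi)=\phi_0$, for some tuple $(\phi,\phi_0)$ from $\K_d$. The first condition is constant near $z$, so suppose it holds. Then $\phi(z)$ is infinitesimal. By Lemma~\ref{lem:refine}(1) there is a refinement $z=\sigma(w)$ such that $\phi\circ\sigma$ is a tuple from $\A_d$ vanishing at $0$. Then $g_i\circ\phi\circ\sigma-\phi_0\circ\sigma$ lies in $\K_d$, so its sign is constant near $w$. By Lemma~\ref{lem:cut}, $\sigma$ is open at $w$. This settles the atomic case. Boolean combinations are immediate.

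Let $\varphi$ be $\exists y\,\psi$. Suppose first that $\psi(\rho(z),b)$ holds for some $b$. A minimal presentation of $(z,b^\natural)$ gives a free $w$, of some length $d'$, with $z=\sigma(w)$ and $b=\eta(w)$ for some $\eta\in\K_{d'}$. By induction $\psi(\rho\circ\sigma,\eta)$ holds near $w$. By Lemma~\ref{lem:cut}, $\sigma$ is open at $w$. So $\varphi(\rho)$ holds near $z$.

It remains to show that $\varphi(\rho(z))$ holds if $\varphi(\rho)$ holds at points arbitrarily close to $z$. In that case it holds at a tuple $z'$ from $M^+$ with $\st_Mz'=z$, and $z'$ is free. Lemma~\ref{lem:boundary}(2), applied in $M^+$, gives a refinement $z'=\sigma(w')$ and $\eta\in\K_d$ such that $\psi(\rho\circ\sigma,\eta)$ holds at $w'$. Put $w:=\st_Mw'$. Then $z=\sigma(w)$ is a presentation of length $d$, so $w$ is free and $\eta$ is defined at $w$. By induction $\psi(\rho\circ\sigma,\eta)$ is constant on a ball around $w$ in $M^d$. The extension of this ball to $M^+$ contains $w'$. So $\psi(\rho(z),\eta(w))$ holds.
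\end{proof}

We can now prove Theorem A. The model constructed in (1) is a substructure of the Puiseux series structure of Lipshitz and Robinson \cite{LR}. The count in (2) is in the spirit of the valuation inequality for o-minimal fields \cite{vdD}.

\begin{proof}
Let the $\Gamma_i$ be as in Section~\ref{section:B}, so that $\A$ is quasianalytic.

(1) Fix a positive $\eps\in\mu$ and let $K:=\bigcup_{p\geq1}\K(\eps^{1/p})$. We show that $K$ is an elementary substructure of $M_\eps$. Let $X\subseteq M$ be nonempty and definable with parameters from $\K(z)$, where $z=\eps^{1/p}$. By Lemma~\ref{lem:boundary}(2), $X$ meets $\K(w)$ for some refinement $z=\sigma(w)$. We may suppose $w>0$. Write $\sigma(w)=w^jU(w)$ with $j\geq1$ and $U(0)>0$. The germ $wU(w)^{1/j}$ and its compositional inverse lie in $\A_1$, so $w\in\K(\eps^{1/pj})$. Thus $X$ meets $K$, and the Tarski--Vaught test applies.

The map $F(\eps^{1/p})\mapsto\widehat F(t^{1/p})$ extends to an embedding of the ordered field $K$ into the real Puiseux series in $t$. It takes the restricted $g_i$ to substitution in $\widehat g_i$, restricted to $|x|\leq t$. Its image is generated by the series $\widehat F(t^{1/p})$ with $F\in\A_1$. By quasianalyticity, the Taylor series of the germs in $\A$ form the class generated from the polynomials and the $\widehat g_i$ by the formal versions of our operations. So the theory of $M_\eps$ depends only on the $\widehat g_i$, and not on $M$ or $\eps$. If a sentence and its negation both held in $\R_e(g)$ for arbitrarily small $e$, we would get two structures $M_\eps$ with different theories. Hence $T(g)$ is complete and equals this common theory.

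(2) Choose $M$ so that $M_\eps$ is $(2^{\aleph_0})^+$-saturated \cite[Section 6.1]{CK}. Let $X\subseteq M$ be definable in $M_\eps$. Take a free $z\in\mu^d$ such that $\K(z)$ contains $\eps$ and the parameters of $X$. Let $P$ be the field generated by $\R$ and the boundary of $X$, with its natural valuation. By Lemmas \ref{lem:boundary}(1) and \ref{lem:refine}(1), any finitely many nonzero elements of $P$ are Laurent monomials times units in some $w\in\mu^d$. So the value group of $P$ has rational rank at most $d$, and is countable.

The residue field is $\R$, so $P$ embeds in a Hahn field over $\R$ with countable value group. Hence $|P|\leq2^{\aleph_0}$. The boundary of $X$ is a definable subset of $P$, so it is finite by saturation. As $X$ is internal, it is a finite union of points and intervals. Saturation makes the bounds uniform in definable families. So $T(g)$ is o-minimal.

(3) Every model of $T(g)$ embeds elementarily in some $M_\eps$. So let $h$ be a unary function definable in $M_\eps$ which is not eventually zero. Take a free $z\in\mu^d$ such that $\K(z)$ contains $\eps$ and the parameters of $h$. Let $x\in M^+$ be greater than every element of $M$, so $h(x)\neq0$ by (2).

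Take a minimal presentation of $(z,1/x)$. Apply Lemma~\ref{lem:boundary} to the singleton $\{h(x)\}$, and then Lemma~\ref{lem:refine}(1). We get a free tuple $w$ from $M^+$, of length at most $d+1$, such that $z=\sigma(w)$ and both $x$ and $h(x)$ are Laurent monomials in $w$ times units. As $z=\sigma(\st_Mw)$ is free, at least $d$ coordinates of $\st_Mw$ are nonzero. As $x$ is not bounded by $M$, exactly one coordinate is zero. Comparing the exponents of this coordinate gives $q\in\Q$ such that $|h(x)|/x^q$ lies between two positive elements of $M$. By o-minimality, $h(t)/t^q$ has a nonzero limit in $M$ as $t\to\infty$.
\end{proof}

We deduce Theorem C.

\begin{proof}
For each open rational box $B$ such that $(\R,<,+,\times,f|_B)$ does not define $\Z$, Theorem A gives a meager null subset of $B$ outside which (1) holds. Let $a$ lie outside these countably many sets. If (2) fails at $a$ then $a$ lies in such a box $B$, so (1) holds.
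\end{proof}

\section{Expansions of $(\R,<,+)$}

We now remove multiplication. Theorem D follows from Proposition~\ref{prop:additive}, which applies to every type A expansion.

\begin{prop}\label{prop:additive}
Let $\Sa R$ be a type A expansion of $(\R,<,+)$ and let $\mathcal F$ be a countable set of continuous definable real functions on open sets. Each $f\in\mathcal F$ has a dense $G_\delta$ subset $\Gamma_f$ of its domain with the following property. For all $f_1,\ldots,f_m\in\mathcal F$ and $a_i\in\Gamma_{f_i}$, the graphs of the $f_i$ have o-minimal germs at the points $(a_i,f_i(a_i))$.
\end{prop}

\begin{proof}
Suppose $\Sa R$ is not field-type. Let $\Gamma_f$ be the set of points near which $f$ is affine, which is dense and open by Fact~\ref{fact:smooth}. For small $\eps$ the structures $\Sa I_\eps$ are then uniformly definable in the ordered vector space $\R$, which is o-minimal.

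So let $(I,<,\oplus,\otimes)$ be a definable copy of the real field. After translating, $0\in I$. Expand it by the functions
\[
S(x,y):=x+y,\qquad F(x,y):=f(x+q)+y-q'\qquad(f\in\mathcal F,\ q,q'\text{ rational}),
\]
each restricted to the open set where its arguments and value lie in $I$. Add a sequence set if one is definable. The resulting structure is type A, so it does not define the integers of $I$. We use genericity in this structure. The proof of Theorem A applies to its generic points.

Let $\Gamma_f$ be the set of $a$ in the domain of $f$ such that $a-q$ is generic for every rational tuple $q$ for which all coordinates of $a-q$ lie in $I$. Given the $a_i$, choose $q_i,q'_i$ so that $b_i:=a_i-q_i$ and $f_i(a_i)-q'_i$ are close to $0$. Let $F_i$ be the corresponding function. By Proposition~\ref{prop:leaves}(1), applied one variable at a time, and the Baire category theorem, there are $p,p'$ close to $0$ such that every $(b_i,p,p')$ is generic.

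Apply Theorem A in the field $I$ to the germ of $S$ at $(p,p')$, the germs of $S$ at the points $(b_{ij},p')$, and the germs of $F_i$ at $(b_i,p')$. Call this tuple of germs $g$. Represent a small real $t$ by $p+t$. Then $p'-t$ is the solution $y$ of $S(p+t,y)=S(p,p')$, and $b_{ij}+t$ is the solution $x$ of $S(x,p'-t)=S(b_{ij},p')$. Furthermore
\begin{align*}
t_3=t_1+t_2\quad&\Longleftrightarrow\quad S(p+t_3,p'-t_2)=S(p+t_1,p'),\\
t'=f_i(a_i+t)-f_i(a_i)\quad&\Longleftrightarrow\quad F_i(b_i+t,p'-t')=F_i(b_i,p').
\end{align*}
So for each small $\delta$ and all sufficiently small $\eps$, the structure $\Sa I_\eps$ is isomorphic to a structure on an interval which is definable in $\R_\delta(g)$. The defining formulas are fixed, and have the endpoints of the interval as parameters. Given a formula, choose $N$ and $\delta$ by Theorem A(2), and then take $\eps$ small.
\end{proof}

We now prove Theorem D.

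\begin{proof}
By Fact~\ref{fact:glo}, a dense open subset $V_i$ of $X_i$ is covered by countably many rational boxes in each of which $X_i$ is, up to a permutation of coordinates, the graph of a continuous definable map on an open set. Let $\mathcal F$ consist of the components of these maps. Let $\Gamma_i$ be the set of points of $V_i$ which, in each of these boxes containing them, lie over $\Gamma_f$ for every component $f$. This is a dense $G_\delta$ in $X_i$. Near a point of $\Gamma_i$ the set $X_i$ is isolated or is defined from the graphs of finitely many such components. Apply Proposition~\ref{prop:additive}.
\end{proof}

\section{Three counterexamples and a question}

The hypothesis of Theorem A is necessary. A structure which defines $\Z$ defines a continuous nowhere monotone function. By the monotonicity theorem, no germ theory of this function has an o-minimal model. So Theorem A characterizes the expansions of the real field which do not define $\Z$.

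Genericity is needed for o-minimality. The expansion of the real field by a logarithmic spiral does not define $\Z$ \cite[Section 3.4]{Miller-tame}. It defines the continuous extension of $x\sin(\log|x|)$, whose zeros accumulate at $0$.

Genericity is also needed for the other conclusions, even in o-minimal structures. Let $f$ be the continuous extension of $\exp(-1/x^2)$. Its germ at $0$ is flat and nonzero, and its germ theory is not polynomially bounded. The equation $f(x)=0$ has the formal solution $x=s$, which no true solution approximates to first order.

Our proof of Theorem A(2) uses that the $a_i$ are real points. It does not give a bound which is uniform in them.

\begin{qst}
Given a formula $\varphi$, can the bound $N$ in Theorem A(2) be chosen independently of the points $a_i\in\Gamma_i$?
\end{qst}

\end{document}
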